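\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\IH{{\mathbb H}}
\def\IC{{\mathbb C}}
\def\fg{{\mathfrak g}}
\def\fn{{\mathfrak n}}
\def\ri{{\mathrm i}}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\ }

\title{\bf Dynamical symmetry of Kaluza-Klein monopoles\\
in $4n$ dimensions and with a cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kaluza-Klein monopole is one of the Einstein spaces obtained by reducing flat, projective or hyperbolic quaternionic space by a one-parameter group. All these spaces are shown to be completely integrable, classically and quantum mechanically, in every dimension $4n$ and for every cosmological constant. The same holds for the compact 3-Sasakian circle quotients of Boyer, Galicki and Mann. The commuting operators come from an extension of ${\rm o}(4,2)$ into a twisted loop algebra. For the $4n$-dimensional Taub-NUT metrics its zero modes yield a Runge-Lenz vector.
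\end{abstract}

\section{SUMMARY OF QUATERNIONIC QUOTIENTS~\cite{HKLR,GL,BGM}}

Many explicit Einstein metrics arise from a quaternionic space form by imposing three constraints and dividing out one symmetry. Let $y\in\IH^{n+1}$, $n\geq1$, be a column of quaternions. The metric
\begin{equation}
g_\kappa=\frac{|dy|^2}{1+\kappa|y|^2}-\frac{\kappa\,|y^\dagger dy|^2}{(1+\kappa|y|^2)^2},
\qquad 1+\kappa|y|^2>0,
\end{equation}
describes flat space for $\kappa=0$ and quaternionic hyperbolic space for $\kappa<0$. For $\kappa>0$ we add the points at infinity and get $\IH P^{n+1}$.

Choose a skew-Hermitian quaternionic matrix $B$, a vector $b$ and an imaginary quaternion $\zeta$. They define a Killing vector $X$ and the zero set $\cal Q$ of its moment map,
\begin{equation}
X=By+b-\kappa\,y(\zeta-b^\dagger y),\qquad
{\cal Q}:\quad y^\dagger By+y^\dagger b-b^\dagger y+\zeta=0 .
\label{quadric}
\end{equation}
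On this quadric $X=(1+\kappa yy^\dagger)(By+b)$. We remove the zeros of $X$, keep a connected component, and divide by the flow of $X$. The quotient $M$ has dimension $4n$ and satisfies
\begin{equation}
R_{\mu\nu}=4(n+2)\kappa\,g_{\mu\nu}.
\end{equation}
It is hyperk\"ahler for $\kappa=0$ and quaternion-K\"ahler otherwise. Every hyperk\"ahler or quaternion-K\"ahler quotient of these space forms by a one-parameter group is of this kind. If the orbit space is not a manifold, $M$ stands for the collection of local orbit spaces, and an operator on $M$ for a compatible collection of local operators.

For $\kappa\neq0$ we use homogeneous coordinates $x\in\IH^N$, $N=n+2$, the point $y$ being the line $(1,y)\IH$. Set
\begin{equation}
\eta=\diag(1,\kappa,\dots,\kappa),\quad x^*=x^\dagger\eta,\quad
\la x,x'\ra={\rm Re}\,x^*x',\quad
A=\begin{pmatrix}\kappa\zeta&-\kappa b^\dagger\\ b&B\end{pmatrix}.
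\end{equation}
Then $(Ax)^*=-x^*A$, and the quadric is $x^*Ax=0$. A quaternion acts on $x$ through right multiplication by its conjugate. The imaginary units thus give skew operators $I_a$, $a=1,2,3$, with $I_1I_2=I_3$, which commute with $A$. With $\p$ denoting the gradient, put
\begin{equation}
\begin{gathered}
r^2=\la x,x\ra,\qquad V=\la Ax,Ax\ra,\qquad \mu_a=\tfrac12\la x,I_aAx\ra,\\
X_0=\la Ax,\p\ra,\qquad X_a=\la I_aAx,\p\ra .
\end{gathered}
\label{flat}
\end{equation}
The vector fields $X_0,\dots,X_3$ are divergence-free and mutually orthogonal, and each has square $V$. Moreover, $X_a$ is the gradient of $\mu_a$.

Dividing $\{\mu_a=0,\ r^2>0,\ Ax\neq0\}$ by $X_0$ gives a cone $C$ of dimension $4n+4$. Here $V\neq0$, because $Ax$ lies in the orthogonal complement of $x\IH$, which is definite. The section $r=1$ of the cone will be called $S$. It fibres over $(M,\kappa g)$, and the fibres are totally geodesic orbits of ${\rm Sp}(1)$. This group is generated by the angular momentum
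\begin{equation}
J_a=-\tfrac{\ri}{2}\la I_ax,\p\ra .
\label{J}
\end{equation}
For $\kappa=1$ the space $S$ is 3-Sasakian, and hence also Einstein.

\section{THE MONOPOLE AND ITS RELATIVES}

Take first $\kappa=0$, $\zeta=0$, $b=(0,\dots,0,1)$ and $B=\diag(A,0)$. In this example $A$ denotes an invertible skew-Hermitian $n\times n$ matrix, and (\ref{flat})-(\ref{J}) are used with $N=n$ and $\eta=1$. The constraint fixes ${\rm Im}\,y_{n+1}$ and the flow removes ${\rm Re}\,y_{n+1}$, so that $M=\IH^n$.

Extend a function $\Phi$ on $M$ to an invariant function independent of ${\rm Im}\,y_{n+1}$. Its gradient is $(\p\Phi,-X_0\Phi)$. Subtracting the components along the three normals $I_aX$, we get
\begin{equation}
g^{\mu\nu}\p_\mu\Phi\,\p_\nu\Phi=|\p\Phi|^2+(X_0\Phi)^2-\frac{\sum_a(X_a\Phi)^2}{1+V},
\qquad \sqrt g=1+V.
\label{TN}
\end{equation}
For $n=1$, $A=i/8m$ and $|x|^2=16mR$, this is the spatial metric of the Kaluza-Klein monopole \cite{GPS},
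\begin{equation}
ds^2=\Big(1+\frac{4m}{R}\Big)\big(dR^2+R^2d\Omega^2\big)
+\frac{(d\psi+4m\cos\theta\,d\phi)^2}{1+4m/R}\,.
\end{equation}
Gibbons and Manton \cite{GM} found its Runge-Lenz vector. The resulting ${\rm o}(4)$ and ${\rm o}(3,1)$ symmetries, and their extension into ${\rm o}(4,2)$ \cite{O42}, are the subject of the review by Feh\'er and Horv\'athy \cite{FH}.

For $n>1$ and $A$ a multiple of $i$, (\ref{TN}) is the Taubian-Calabi metric. The data $\kappa=0$, $B=i$, $b=0$, $\zeta\neq0$ give Calabi's metric on $T^*\IC P^n$. Gibbons, Rychenkova and Goto \cite{GRG} suggested that these two metrics might have hidden symmetries.

Negative $\kappa$ gives, among others, Pedersen's cosmological version of the monopole and its higher-dimensional analogues \cite{Ped,BCGP}. For $\kappa=1$ and $A=i\diag(w_1,\dots,w_N)$, with pairwise coprime positive integers $w_l$, $M$ is a Galicki-Lawson orbifold \cite{GL} and $S$ is a smooth compact manifold. These manifolds represent infinitely many homotopy types in each dimension $4n+3$ \cite{BGM}.

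In four dimensions, hidden symmetries are known for the two-centre metrics \cite{GR}, and for the self-dual Einstein metrics of Pleba\'nski-Demia\'nski type \cite{NH}. We claim nothing new about $M$ for $n=1$. In higher dimensions, integrability is known for the Kerr-NUT-(A)dS family \cite{KNA}, for Grassmannians and other symmetric spaces \cite{Th,BJ}, and for biquotients with submersion metrics \cite{PS,BJ}. To our knowledge, these results do not cover the general quotient (\ref{quadric}). It inherits only $n+1$ commuting Killing vectors, whereas $4n$ conserved quantities are needed.

Let us call a $d$-dimensional Riemannian space \emph{completely integrable} if its Laplacian is one of $d$ commuting, formally self-adjoint differential operators whose principal symbols are functionally independent on a dense open set. The symbols are then Killing tensors in involution, so the geodesic flow is also Liouville integrable. Our main result is the following.

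\head{Theorem.} {\it Let $n\geq1$.
\begin{enumerate}
\item[(a)] The $4n$-dimensional Einstein space $M$ is completely integrable for all $\kappa,B,b,\zeta$.
\item[(b)] For $\kappa=1$ the $(4n+3)$-dimensional 3-Sasakian space $S$ is completely integrable for all $A$.
\end{enumerate}
In both cases, for almost all values of the parameters the operators can be chosen of order at most four.}

\medskip
The proof occupies Sections 3-6. In Sections 3-5 we assume $\kappa\neq0$. In Section 7 we return to (\ref{TN}) and obtain the symmetry algebra of Ref.~\cite{FH} for every $n$.

\section{CLASSICAL DYNAMICS}

Lift a geodesic of $S$ horizontally to a curve $x(t)$ in $\IH^N$, with velocity $\xi$. Then
\begin{equation}
x^*x=1,\qquad x^*Ax=0,\qquad x^*A\xi=0,\qquad \ddot x=\alpha x+Ax\Lambda,
\label{geo}
\end{equation}
where the multiplier $\alpha$ is real and $\Lambda$ is an imaginary quaternion. The geodesics of $M$ are those with $x^*\xi=0$.

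In the spirit of Moser's treatment of the ellipsoid \cite{Mo}, we introduce a matrix of rank two and a spectral parameter $\lambda$,
\begin{equation}
\ell=x\xi^*-\xi x^*,\qquad A_\lambda=\lambda A(1-\lambda A)^{-1},
\end{equation}
and set
\begin{equation}
P_j(\lambda)={\rm Re}\tr\,(A_\lambda\ell)^j=\sum_kP_{jk}\lambda^k,\qquad j=1,2,3,4 .
\label{P}
\end{equation}
These quantities are conserved. Indeed, (\ref{geo}) gives $\dot\ell=[x\Lambda x^*,A]$, so that
$$
\dot P_j=j\,{\rm Re}\big(\Lambda\,x^*[A,G]x\big),\qquad G=A_\lambda(\ell A_\lambda)^{j-1}.
$$
For $j=1$ the commutator vanishes. For $j\geq2$ we use $\lambda AA_\lambda=A_\lambda-\lambda A$, together with $x^*A\ell=0$ and $\ell Ax=0$. They give $\lambda x^*AGx=x^*Gx=\lambda x^*GAx$, and again $\dot P_j=0$.

That the $P_{jk}$ are in involution will follow from Section 5. Here we count how many are independent.

\head{Equal weights.} Let $\kappa=1$ and $A=i$. Represent quaternions by complex $2\times2$ matrices, and order the rows so that $A=\diag(\ri1_N,-\ri1_N)$. Then $x$ and $\xi$ are determined by their upper $N\times2$ blocks, $Z$ and $\Xi$. The constraints, including $\la x,\xi\ra=0$, say that $Z^\dagger Z=\frac12$ and $Z^\dagger\Xi\in{\rm su}(2)$. The upper left block of $\ell$ is $\ell_+=Z\Xi^\dagger-\Xi Z^\dagger$. The symmetry group ${\rm U}(N)$ acts on it by conjugation, and brings it into the form
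$$
\ri\ell_+=\begin{pmatrix}\delta&\gamma^\dagger\\ \gamma&0\end{pmatrix}.
$$
Here $\gamma$ is an arbitrary $n\times2$ matrix, and $\delta=-\ri x^*\xi$ is an arbitrary traceless Hermitian $2\times2$ matrix. The latter represents $\vec J$, and vanishes in the case of $M$. With $\beta=\gamma^\dagger\gamma$,
\begin{equation}
\det(z-\ri\ell_+)=z^{n-2}\big(z^4+(\det\delta-\tr\beta)z^2-\tr(\delta\beta)\,z+\det\beta\big).
\label{char}
\end{equation}

Consider, as in Ref.~\cite{Th}, the characteristic polynomials $\chi_k$ of the upper left $k\times k$ corners of $\ri\ell_+$, $k=1,\dots,N$. On a ${\rm U}(N)$ orbit their roots take all values allowed by the interlacing inequalities.

For $n\geq2$ a generic $\ri\ell_+$ has two positive and two negative eigenvalues, all distinct, and the others are zero. Interlacing then leaves $\sum_{k<N}\min(k,4)=4n-2$ roots free.
\begin{itemize}
\item For $M$, (\ref{char}) has two free coefficients. This makes $4n$ independent functions.
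\item For $S$, the four quantities $\det\delta$, $\tr\beta$, $\tr\delta\beta$, $\det\beta$ vary independently. So do, therefore, the three coefficients in (\ref{char}) and $\vec J^{\,2}$. The group ${\rm Sp}(1)$ changes $J_3$ while fixing $\ell_+$ and $\vec J^{\,2}$. This makes $4n+3$.
\end{itemize}
For $n=1$ we have $\det\beta=0$, and three roots are free. The totals are $3+1=4$ and $3+2+2=7$, as required.

\head{Nearly equal weights.} Now let $A=i(1+\epsilon\tau)^{-1}$, with $\tau=\diag(\tau_1,\dots,\tau_N)$ real. Since $P_j(\lambda)$ is rational in $\lambda$, its differential lies in the complex span of the $dP_{jk}$ also for complex $\lambda$. At $\ri\lambda=1+\epsilon z$ the upper block of $A_\lambda$ is $\epsilon^{-1}(1+\epsilon z)(\tau-z)^{-1}$, while the lower block stays bounded. Hence
$$
2\epsilon^jP_j\to\tr\big((\tau-z)^{-1}\ell_+\big)^j\qquad(\epsilon\to0).
$$
As $\ell_+$ has rank at most four, $\det(\tau-z+s\,\ri\ell_+)$ is a polynomial in these four traces, for any constants $s$ and $z\neq\tau_l$. These determinants are the argument-shift integrals, which degenerate into the $\chi_k$ \cite{MF}. Explicitly, for $\tau_l=R^{2l}$ and $s=R^{2k+1}$,
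$$
\frac{\det\big(\tau+s(\ri\ell_+-z)\big)}{s^k\,\tau_{k+1}\cdots\tau_N}\to(-1)^k\chi_k(z)\qquad(R\to\infty).
$$
Both limits hold together with derivatives, and independence is an open condition. Take first $R$ large and then $\epsilon$ small. We find $4n$ of the $P_{jk}$ which are independent at some point of $TM$. Likewise we find $4n+1$ of them which, together with $\vec J^{\,2}$ and $J_3$, are independent at some point of $TS$.

\head{General parameters.} The $P_{jk}$, written as functions of $y$ and $\dot y$, are analytic in all the parameters, also at $\kappa=0$. The union of all our quadrics is parametrized by the points $(\kappa,B,b,y)$ with $1+\kappa|y|^2>0$ and $By+b\neq0$, since (\ref{quadric}) then fixes $\zeta$. This manifold is connected. The set where the chosen $4n$ functions are dependent is therefore a closed analytic set of measure zero in the whole family. The same argument applies to $S$, with $\kappa=1$ fixed. By Fubini's theorem, for almost all parameters the chosen functions are independent on a dense open part of phase space.

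\section{EXTENSION OF ${\rm o}(4,2)$ INTO A LOOP ALGEBRA}

Realize $\fg={\rm o}(4,2)\otimes\IC={\rm sl}(4,\IC)$ by traceless $2\times2$ matrices $Y$ of complexified quaternions. In this section $\tr$ is the trace of complex $4\times4$ matrices. The involution
$$
\sigma(Y)=-\begin{pmatrix}\bar Y_{22}&\bar Y_{12}\\ \bar Y_{21}&\bar Y_{11}\end{pmatrix},
$$
where the bar is quaternionic conjugation, splits $\fg$ into $\fg_0={\rm o}(5,\IC)$ and its vector representation $\fg_1$. The twisted loop algebra is spanned by the elements $Yt^k$ with $Y\in\fg_{k\bmod2}$. Its part with $k\geq1$ will be called $\fn$.

For invertible $A$, the map
$$
Yt^k\mapsto\begin{pmatrix}Y_{11}A^k&Y_{12}A^{k-1}\\ Y_{21}A^{k+1}&Y_{22}A^k\end{pmatrix}
$$
respects matrix products. The condition $\sigma(Y)=(-1)^kY$ makes the image an infinitesimal symplectic transformation of $T^*\IH^N$. The oscillator representation therefore gives a representation of the loop algebra,
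\begin{equation}
\begin{split}
\rho(Yt^k)={}&-\la Y_{11}A^kx,\p\ra-\tfrac12\Tr(Y_{11}A^k)\\
&+\tfrac12\la\p,Y_{12}A^{k-1}\p\ra-\tfrac12\la x,Y_{21}A^{k+1}x\ra ,
\end{split}
\label{rho}
\end{equation}
where $\Tr$ is the trace over ${\mathbb R}^{4N}$. Until Section 7 we only apply $\rho$ to elements which involve no negative power of $A$. For them invertibility is not needed, by continuity. Eqn.~(\ref{rho}) also makes sense for $Y=1$ and $k$ odd. It then gives Killing vectors $\rho(t^k)$, among them $-X_0$, which commute with all the operators (\ref{rho}).

For the four-dimensional monopole $A^2$ is a number, and (\ref{rho}) collapses to the fifteen generators of ${\rm o}(4,2)$. In general it does not.

We need the following elements.
$$
\begin{array}{c|ccccc}
&e&v&k_a&m_a&f\\ \hline
\rule{0pt}{16pt}Yt^k&
\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)t&
\left(\begin{smallmatrix}0&0\\2&0\end{smallmatrix}\right)t&
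\left(\begin{smallmatrix}-I_a&0\\0&I_a\end{smallmatrix}\right)t&
\left(\begin{smallmatrix}0&0\\-I_a&0\end{smallmatrix}\right)&
\left(\begin{smallmatrix}0&0\\-2&0\end{smallmatrix}\right)t^{-1}\\[6pt]
\rho&\la\p,\p\ra&V&X_a&\mu_a&r^2
\end{array}
$$
The element $h=[f,e]=\diag(4,-4)$ has $\rho(h)=-4\la x,\p\ra-8N$. The eigenvalues of $\ad h$ are $8$, $0$, $-8$ on the upper, diagonal and lower entries, respectively. Furthermore,
\begin{equation}
\begin{gathered}
[f,k_a]=-4m_a,\qquad [m_a,e]=-2k_a,\qquad [m_a,k_b]=-\delta_{ab}v,\\
[f,v]=[m_a,v]=0 .
\end{gathered}
\label{comm}
\end{equation}
The $\fg_0$-invariant square of the five-vector $(e,v,k_a)$ is
\begin{equation}
c=\tfrac12(ev+ve)-\sum_ak_a^2,\qquad
\rho(c)=\la\p,V\p\ra-\sum_aX_a^2-\Tr A^2 .
\label{c}
\end{equation}
This operator will play the role of the Hamiltonian.

\head{Commuting elements.} We follow the construction of Gaudin Hamiltonians at the critical level \cite{FFR}. Its twisted version is due to Vicedo and Young \cite{VY}, and the twisted models go back to Skrypnyk \cite{Sk}. Extend the loop algebra centrally,
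\begin{equation}
[Yt^k,Y't^l]=[Y,Y']t^{k+l}+2k\,\delta_{k+l,0}\tr(YY').
\label{aff}
\end{equation}
With $Yt^k$ read as the current mode $Y_{(-k/2)}$, this is the twisted affine algebra at the critical level $-4$. Its vacuum module is $U(\fn)|0\ra$, where $|0\ra$ is annihilated by all $Yt^k$ with $k\leq0$.

Call $z\in U(\fn)$ \emph{singular} if $z|0\ra$ is also annihilated by these elements. Then $z$ commutes with $\fg_0$, and $\varphi_z:u|0\ra\mapsto uz|0\ra$ is an endomorphism of the module. The singular elements thus form an algebra. Let $\cal Z$ be its centre.

We use two published results.
\begin{enumerate}
\item[(i)] The centre of the universal affine vertex algebra of ${\rm sl}(4)$ at level $-4$ contains vectors of weight $j=2,3,4$ whose leading terms are the invariants $\tr Y^j$, written in the modes $Y_{(-1)}$ \cite{FF}.
\item[(ii)] A restricted module of (\ref{aff}), such as the vacuum module, is a $\sigma$-twisted module of this vertex algebra \cite{Li}. Its vertex operators are normally ordered polynomials in the currents and their derivatives, given by the untwisted formulae up to terms with fewer currents. Those of central vectors commute with the currents. (The last two facts follow from the product and commutator formulae of Ref.~\cite{BK}, Section 3.2.)
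\end{enumerate}

Let $\Sigma$ be a mode of one of the vectors in (i), and write $\Sigma|0\ra=z|0\ra$. Since $\Sigma$ commutes with the currents, $z$ is singular. Since $\Sigma$ is built from the currents, it commutes with every $\varphi_{z'}$. Applied to $|0\ra$, this says that $z'z=zz'$. Hence $z\in\cal Z$.

The modes with $k\leq0$ do not raise the degree in $U(\fn)$, and so do not contribute to the leading term of $z$. We conclude that $\cal Z$ contains elements of degree at most $j$ whose terms of degree $j$ are the coefficients of
\begin{equation}
\tr L(\lambda)^j,\qquad L(\lambda)=\sum_{k\geq1}\lambda^k\sum_iY^i\otimes Y_it^k,\qquad j=2,3,4 .
\label{L}
\end{equation}
Here $Y^i$ and $Y_i$ are dual bases of $\fg_{k\bmod2}$.

\head{The singularity condition.} To pass to curved space we need this condition in explicit form. Let $D$ and $D_a$ be the derivations of $U(\fn)$ which send $y\in\fn$ to the coefficient of $e$, respectively of $k_a$, in its part linear in $t$. In the loop algebra,
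$$
[f,y]=y'+y^0,\qquad y'\in\fn,\qquad y^0=(Dy)h-4\sum_a(D_ay)m_a .
$$
Moving $h$ and $m_a$ to the left, we get for $u\in U(\fn)$
\begin{equation}
[f,u]=h\,Du-4\sum_am_aD_au+Tu ,
\label{fu}
\end{equation}
where $Tu\in U(\fn)$ is given on monomials by
$$
T(y_1\cdots y_l)=\sum_iy_1\cdots y_i'\cdots y_l
+\sum_{i<j}y_1\cdots[y_i,y_j^0]\cdots\widehat{y_j}\cdots y_l ,
$$
the hat marking an omitted factor.

In $DT-TD$ only those terms survive in which $D$ acts on the newly created factor. Now $Dy'=D[y,m_a]=0$, because $f$ and $m_a$ lower the eigenvalue of $\ad h$. On the other hand $D[y,h]=-8Dy$. Thus
\begin{equation}
DT-TD=-4D^2,\qquad [D,\ad m_a]=0 .
\label{DT}
\end{equation}
Checking on generators, we also find $[D,\ad h]=8D$ and $[D_a,\ad m_a]=-2D$ for each $a$. For $\fg_0$-invariant $z$ this gives
\begin{equation}
[h,Dz]=-8Dz,\qquad \sum_a[m_a,D_az]=6Dz .
\label{inv}
\end{equation}
The central term in (\ref{aff}) replaces $h$ by $h+16$ in (\ref{fu}). Therefore
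$$
fz|0\ra=\big(Tz+(16-8-24)Dz\big)|0\ra .
$$
Since $\fg_0$ and $f$ generate all the modes with $k\leq0$, \emph{a $\fg_0$-invariant element $z$ is singular if and only if}
\begin{equation}
Tz=16\,Dz .
\label{sing}
\end{equation}

This has three consequences. First, (\ref{comm}) gives $Dc=v$ and $Tc=4v+12v$. So $c$ is singular, and commutes with $\cal Z$.

Second, by (\ref{DT}) and induction, every singular $z$ satisfies
\begin{equation}
TD^kz=(16+4k)D^{k+1}z,\qquad k\geq0 .
\label{TDk}
\end{equation}

Third, let $\vartheta$ be the antilinear anti-automorphism which changes the sign of each $Yt^k$ with real quaternionic entries. It anticommutes with $D$ and $D_a$. Applying it to (\ref{fu}), with $u=z$ singular, we get
$$
[f,\vartheta z]=(D\vartheta z)h-4\sum_a(D_a\vartheta z)m_a-16D\vartheta z .
$$
By (\ref{inv}), $T\vartheta z=(8+24-16)D\vartheta z$. So $\vartheta z$ is singular, and $\vartheta$ preserves $\cal Z$.

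For real $Y$, the operator (\ref{rho}) is formally skew-adjoint if $Y$ is diagonal, and self-adjoint if $Y$ is off-diagonal. An element which commutes with $h$ is a sum of monomials with as many upper as lower factors. The formal adjoint of $\rho(z)$, $z\in\cal Z$, is therefore $\rho(\vartheta z)$. For the same reason, the order of $\rho(z)$ does not exceed the degree of $z$.

Let $\cal C$ be the algebra generated by $\rho({\cal Z})$ and the Killing vectors $\rho(t^k)$. We have shown that \emph{$\cal C$ is commutative, is closed under adjoints, and commutes with $\rho(c)$, $\mu_a$, $X_0$, $J_a$ and $\la x,\p\ra$.}

\section{QUANTIZATION}

Near a point of the cone choose coordinates $(u,\psi,\mu_a)$ on $\IH^N$ with $X_0=\p_\psi$. An operator which commutes with $\mu_a$ and $X_0$ contains no $\mu$-derivatives, and its coefficients do not depend on $\psi$. Setting $\mu_a=0$ and $\p_\psi=0$, we get an operator on $C$.

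By the orthogonality of the fields $X_0,\dots,X_3$, the flat measure at $\mu_a=0$ is
\begin{equation}
|V|^{-1}{\rm vol}_C\;d\psi\,d^3\mu .
\label{meas}
\end{equation}
The tensor $\eta^{-1}-V^{-1}\sum_{i=0}^3X_i\otimes X_i$ has no $\mu$-components, and its $u$-block is the inverse metric of $C$. Multiply this tensor by $V$ and form the associated operator in divergence form. The result is $\la\p,V\p\ra-\sum_{i=0}^3X_i^2$. By (\ref{c}) and (\ref{meas}), $\rho(c)+\Tr A^2$ thus induces $V\Delta_C$.

Let us separate the radial variable. Put
$$
\nu=2n+1=2N-3,\qquad \omega=\nu^2-s^2,\qquad U=V/r^2 .
$$
For a function $\phi$ on $S$,
\begin{equation}
V\Delta_C\,(r^{s-\nu}\phi)=r^{s-\nu}\,U(\Delta_S-\omega)\phi .
\label{pencil}
\end{equation}
Similarly, each element of $\cal C$ acts as $r^{s-\nu}\phi\mapsto r^{s-\nu}F\phi$, where $F$ is a differential operator on $S$, polynomial in $s$. These operators commute with each other and with $U(\Delta_S-\omega)$. We want to replace $\omega$ by $\Delta_S$. For this to give a differential operator, $F$ should be even in $s$.

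\head{Evenness.} The Killing vectors do not depend on $s$, so let $z\in\cal Z$. By (\ref{DT}), $\rho(D^kz)$ commutes with $\mu_a$. It also commutes with $X_0$, and raises the degree of homogeneity by $2k$. Hence, on $C$,
$$
\rho(D^kz)(r^{s-\nu}\phi)=r^{s-\nu+2k}G_k(s)\phi ,
$$
with $G_k$ polynomial in $s$. Apply $\rho$ to (\ref{fu}) with $u=D^kz$. The terms with $\mu_a$ on the left vanish on the cone. Using (\ref{TDk}), we find
\begin{align*}
G_k(s)-G_k(s+2)&=\big(-4(s-\nu+2k+2)-8N+16+4k\big)G_{k+1}(s)\\
&=-4(s+k+1)\,G_{k+1}(s).
\end{align*}
In terms of $g_k(s)=G_k(s-k)$ this reads
\begin{equation}
g_k(s+1)-g_k(s-1)=4s\,g_{k+1}(s).
\end{equation}
If $g_{k+1}$ is even, the right hand side is odd. The odd part of $g_k$ is then a periodic polynomial, and must vanish. Since $g_k=0$ for large $k$, all the $g_k$ are even. In particular, $F=g_0$ is a polynomial in $\omega$.

\head{Eliminating $\omega$.} The next step is the coupling constant metamorphosis \cite{CCM}. Let $W$ be a formally self-adjoint operator and $U$ a nowhere vanishing real function. Suppose that $F=\sum F_k\omega^k$ commutes with $U(W-\omega)$. Polynomial division gives, uniquely,
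\begin{equation}
F=\widetilde F+R\,(W-\omega),\qquad \widetilde F=\sum_kF_kW^k .
\label{tilde}
\end{equation}
Let $\cal I$ be the left ideal generated by $W-\omega$. It contains no non-zero element independent of $\omega$. The hypothesis says that
\begin{equation}
(W-\omega)F=U^{-1}FU\,(W-\omega),
\label{ideal}
\end{equation}
so ${\cal I}F\subset\cal I$. It follows that $(W-\omega)\widetilde F\in\cal I$, and hence that $[W,\widetilde F]\in\cal I$. For a second such operator $F'$ we have $FF'\equiv\widetilde FF'\equiv\widetilde F\widetilde{F'}$ modulo $\cal I$. Therefore
\begin{equation}
[W,\widetilde F]=0,\qquad \widetilde{FF'}=\widetilde F\,\widetilde{F'} .
\label{hom}
\end{equation}
Inserting (\ref{tilde}) into (\ref{ideal}) and cancelling $W-\omega$ on the right gives $U^{-1}FU=\widetilde F+(W-\omega)R$. Denoting formal adjoints by $+$, we obtain
\begin{equation}
\big(UF^+U^{-1}\big)^{\sim}=\widetilde F^{\,+}.
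\label{adj}
\end{equation}

We apply this with $W=\Delta_S$. By (\ref{meas}), adjoints in flat space induce adjoints on $C$ for the measure $|U|^{-1}r^{2\nu-1}dr\,{\rm vol}_S$. The operator $r\p_r+\nu$, whose eigenvalue is $s$, is skew for this measure. The flat adjoint thus corresponds to $F\mapsto UF^+U^{-1}$.

By (\ref{hom}) and (\ref{adj}), \emph{the operators $\widetilde F$ form a commutative algebra, closed under adjoints, which commutes with $\Delta_S$ and with $J_a$.} On ${\rm Sp}(1)$-invariant functions $\Delta_S=\kappa^{-1}\Delta_M$. So they induce on $M$ a commutative algebra, closed under adjoints, which commutes with $\Delta_M$.

\head{The symbols.} Add to $L(\lambda)$ in (\ref{L}) the trace part formed from the $t^k$ with $k$ odd. The coefficients of $\tr L^j$, $j=1,\dots,4$, are then symbols of operators in $\cal C$ of order at most $j$. Replacing $\p$ by $p$ in (\ref{rho}), we read off
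\begin{equation}
4L(-\lambda)=\begin{pmatrix}
-x^*A_\lambda p&\lambda^{-1}x^*A_\lambda x-x^*Ax\\[3pt]
-\lambda\,(p^*A_\lambda p+p^*p)&p^*A_\lambda x
\end{pmatrix}.
\label{Lax}
\end{equation}
The symbol of $\widetilde F$ at $(x,\xi)$ is obtained by putting $p=\xi+sx$ and $s^2=-\la\xi,\xi\ra$, the star being extended complex-linearly. Then $p^*p=0$ and $x^*Ax=0$, so that (\ref{Lax}) is conjugate to $(x,p)^*A_\lambda\,(-p,x)$. Since $(-p,x)(x,p)^*=xp^*-px^*=\ell$, cyclicity of the trace gives
\begin{equation}
\tr\big(4L(-\lambda)\big)^j=2P_j(\lambda).
\end{equation}

Each $P_{jk}$ is thus the symbol of an operator of order at most $j\leq4$ in our commutative algebra. After multiplication by $\ri^j$ and symmetrization, this operator is formally self-adjoint. Adding $\vec J^{\,2}$ and $J_3$ in the case of $S$, we get from Section 3 a full set of $d=4n$, respectively $d=4n+3$, operators with independent symbols, for almost all parameters.

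At most $d$ functions in involution can be independent. The differential of the energy is therefore a combination of the differentials of these symbols, and one operator may be exchanged for the Laplacian. This proves the Theorem for almost all parameters.

\section{SPECIAL QUADRICS AND THE RICCI-FLAT CASE}

The parameters left out may include those of the compact manifolds $S$, and they include all those with $\kappa=0$. We reach them by a limit. The chosen operators can become dependent in the limit, but their algebra does not lose rank. The argument is a variant, for operators, of Ziglin's lemma \cite{Zi}. We write it for $M$. For $S$ one keeps $\kappa=1$ and adjoins $\vec J^{\,2}$ and $J_3$.

Fix any parameters, and a point of the corresponding space $M_0$. Near this point the spaces with nearby parameters have common analytic coordinates $u$. By Section 3, there is a line of parameters through the given one, with coordinate $\epsilon$, along which the Jacobian of the $d$ chosen symbols does not vanish identically. We may assume that $\kappa\neq0$ for small $\epsilon\neq0$.

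The metric is analytic in $\epsilon$. The operators of Section 5 are built from $A$, $\eta^{\pm1}$ and $\kappa^{-1}\Delta_M$, so their coefficients have at worst poles at $\epsilon=0$. Form the algebra which they generate together with $\epsilon^{\pm1}$. Let ${\cal A}_0$ consist of the values at $\epsilon=0$ of its elements without a pole.

The leading Laurent coefficient of any element is a globally defined analytic operator on the connected space $M_0$. Absence of a pole near one point thus implies its absence everywhere. Hence ${\cal A}_0$ is a commutative algebra of global operators on $M_0$. It is closed under adjoints and commutes with the Laplacian.

We first bound its size from below. The monomials of degree at most $l$ in the $d$ chosen operators are linearly independent for generic $\epsilon$. Multiply them by powers of $\epsilon$ to remove the poles. Evaluating suitable coefficients at suitable points, we get a square matrix whose determinant is an analytic function of $\epsilon$, not identically zero.

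If a combination of these operators with constant coefficients vanishes at $\epsilon=0$, divide it by $\epsilon$ and let it replace one of the operators which occur in it. This lowers the order of the zero of the determinant by one, so the process stops. Thus
\begin{equation}
\dim\{F\in{\cal A}_0:\ {\rm order}\,F\leq4l\}\geq\binom{l+d}{d}.
\label{growth}
\end{equation}

To each non-zero $F\in{\cal A}_0$ assign the lowest Taylor term, at $u=0$, of its principal symbol. This is a polynomial $F^\circ(u,p)$, homogeneous in $u$ and in $p$ separately. The assignment is multiplicative, so the $F^\circ$ span an algebra $\cal B$. Passing to leading terms preserves the dimension in (\ref{growth}).

The symbol of $F$ is conserved. The lowest order of this statement is
$$
g^{\mu\nu}(0)\,p_\mu\frac{\p F^\circ}{\p u^\nu}=0 .
$$
Thus $F^\circ$ is a Killing tensor of flat space, and its degree in $u$ is at most its degree in $p$. (It is a highest weight vector of the ${\rm sl}(2)$ which mixes $u$ and $p$.) Consequently, $\cal B$ contains at least $\binom{l+d}{d}$ linearly independent polynomials of total degree at most $8l$.

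Let $d'$ be the transcendence degree of $\cal B$. Choose an affine $d'$-plane on which a transcendence basis remains independent. Every non-zero element of $\cal B$ divides a non-zero polynomial in this basis, so restriction to the plane is injective on $\cal B$. Hence
$$
\binom{l+d}{d}\leq\binom{8l+d'}{d'}\qquad\hbox{for all }l,
$$
which forces $d'\geq d$.

Some $d$ of the $F^\circ$ are therefore functionally independent. So are the corresponding symbols, since these tend to the $F^\circ$ after a rescaling of $u$ and multiplication by constants. Taking self-adjoint and skew-adjoint parts, we can choose the $d$ operators formally self-adjoint. As before, one of them can be taken to be the Laplacian. By analyticity, independence at one point implies independence on a dense open set. This completes the proof of the Theorem.

\section{THE RUNGE-LENZ VECTOR IN $4n$ DIMENSIONS}

Let us return to the Taub-NUT metrics (\ref{TN}), for which the zero modes of the loop algebra provide further, non-commuting, symmetries. We use (\ref{rho}) with $N=n$, $\eta=1$ and $A$ invertible. Put $U=1+V$. As in Ref.~\cite{FH}, let $H=-\Delta/2$ be the Hamiltonian and $q=-\ri X_0$ the charge. By (\ref{TN}),
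$$
W:=q^2-2H=U^{-1}\Big(\la\p,U\p\ra-\sum_aX_a^2\Big).
$$
Comparison with (\ref{c}) gives
\begin{equation}
U(W-\omega)=\rho(c)+\rho(e-\omega v)+\Tr A^2-\omega .
\label{TNpencil}
\end{equation}
The first term is invariant under $\fg_0$. The second breaks $\fg_0$ down to the stabilizer of the five-vector $e-\omega v$. This stabilizer contains the rotations and the elements
$$
n_a+\omega m_a,\qquad n_a=\begin{pmatrix}0&I_a\\0&0\end{pmatrix},
$$
because $[n_a,v]=[m_a,e]=-2k_a$ and $[n_a,e]=[m_a,v]=0$. Matrix multiplication yields
$$
[n_a+\omega m_a,\,n_b+\omega m_b]=-2\omega\,\epsilon_{abc}\diag(I_c,I_c),
$$
and $\rho$ maps the right hand side to $4\ri\omega\epsilon_{abc}J_c$.

Applying (\ref{tilde}) to $\frac12\rho(n_a+\omega m_a)$, we obtain the Runge-Lenz vector
\begin{equation}
K_a=\tfrac14\la\p,I_aA^{-1}\p\ra+\tfrac14\la x,I_aAx\ra\,(q^2-2H).
\end{equation}
It commutes with $q$ and, by (\ref{hom}), with $W$. Hence it is conserved. It is formally self-adjoint by (\ref{adj}), since $\sqrt g=U$. Finally, (\ref{hom}) gives
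\begin{equation}
\begin{gathered}
[J_a,J_b]=\ri\epsilon_{abc}J_c,\qquad [J_a,K_b]=\ri\epsilon_{abc}K_c,\\
[K_a,K_b]=\ri(q^2-2H)\epsilon_{abc}J_c .
\end{gathered}
\end{equation}
These are the relations (5.1) of Ref.~\cite{FH}, now valid for every $n$ and every invertible $A$. On the solutions of $H\Psi=E\Psi$ with fixed charge they close, after rescaling, into ${\rm o}(4)$, ${\rm o}(3)\oplus_s{\mathbb R}^3$ or ${\rm o}(3,1)$, according as $E$ is smaller than, equal to or larger than $q^2/2$.

\head{Remark.} For $n=1$ this algebra suffices to find the spectrum and the S-matrix \cite{FH}. We do not obtain closed formulae for them when $n>1$ or $\kappa\neq0$. Nor does the argument of Section 6 bound the orders of the commuting operators at special values of the parameters.

\end{document}
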